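\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{subsection}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\ep{\epsilon}
\def\si{\sigma}\def\ta{\tau}\def\ze{\zeta}\def\p{\partial}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\D{\mathbb{D}}
\def\cG{\mathcal{G}}\def\cM{\mathcal{M}}\def\cP{\mathcal{P}}
\let\on=\operatorname
\newcommand{\dd}{\operatorname{d}}
\newcommand{\tr}{\operatorname{tr}}

\title[Optimal loss of regularity for invariant functions]
{The optimal loss of regularity for invariant functions in Denjoy--Carleman classes}
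\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Denjoy--Carleman class, invariant functions, {\L}ojasiewicz exponent}
\subjclass[2020]{26E10, 58C25, 57S15, 13A50}

\begin{document}

\begin{abstract}
Let $V$ be any real finite dimensional representation of a compact Lie group $G$, and let $\si=(\si_1,\ldots,\si_p)$ be a system of basic invariants. We attach to the complex quotient $\si(V_\C)$ a rational number $\theta$ with the following property: all $G$-invariant $(1+s)$-Gevrey functions on $V$ are of the form $F\circ\si$ with a $(1+t)$-Gevrey function $F$ on $\R^p$ if and only if $t\ge\theta s$. More generally, an invariant function of Denjoy--Carleman class $C^M$ is a $C^N$-function of $\si$ if $N$ is strongly non-quasianalytic and $M_{\lceil\theta k\rceil}\le C^kN_k$. Results of this type were known for finite groups and polar representations, with the order of the group, or of the Weyl group, in place of $\theta$. The number $\theta$ lies between the degree needed to define the null cone and the degree needed to generate the invariants. We compute it in several cases and show that it is not always an integer.
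\end{abstract}

\maketitle

\section{Introduction}

Consider a compact Lie group $G$ acting orthogonally on a Euclidean space $V\ne0$. Let $\si_1,\ldots,\si_p$ be a minimal system of homogeneous generators of the algebra $\R[V]^G$, and write $\si=(\si_1,\ldots,\si_p)$. By Schwarz's theorem \cite{Schwarz75}, a smooth invariant function $f$ can be written as $F\circ\si$ with $F\in C^\infty(\R^p)$. In finer scales of smoothness $F$ is less regular than $f$. For functions of class $C^r$ see \cite{BR83}, \cite{Rumberger98}, and, for the sharp result on reflection groups, \cite{Barbancon08}.

Our subject is the loss of regularity in Denjoy--Carleman classes $C^M$ (see \ref{weights}). Bronshtein \cite{Bronshtein86} determined it for the symmetric group. From this Rainer \cite[3.4, 5.2]{Rainer09} deduced the inclusion
\begin{equation*}\tag{$*$}\label{star}
C^M(V)^G\subseteq\si^*C^N(\R^p)
\end{equation*}
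for finite groups of order $m$, and for polar representations with Weyl group of order $m$, provided that $N$ is strongly regular and $M_{km}\le C^kN_k$. He pointed out that the exponent $m$ is in general too large. Representations of infinite groups which are not polar are outside the scope of his method.

We treat all representations of all compact Lie groups, and we find the best exponent. It is the number $\theta=\theta(G,V)$ which describes how far one has to move in $V_\C$, starting from a real point, in order to cover a connected piece of $\si(V_\C)$ of radius $\de$: the worst distance is of order $\de^{1/\theta}$ (see \ref{theta}). The number $\theta$ is rational, and
\[
\ga\le\theta\le\be,
\]
where $\be=\max_i\deg\si_i$ and $\ga$ is the least degree up to which the invariants define the complex null cone. We prove that \eqref{star} holds if $N$ is strongly non-quasianalytic and $M_{\lceil\theta k\rceil}\le C^kN_k$. Moderate growth is not required. Conversely, for every strongly regular $M$,
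\[
C^M(V)^G\subseteq\si^*C^{M^t}(\R^p)\quad\Longleftrightarrow\quad t\ge\theta,
\]
where $M^t=(M_k^t)$. This settles the problem for Gevrey classes. If $\theta=\ga$, our sufficient condition is necessary for arbitrary DC-weight sequences. See theorem \ref{main}.

Since $\be\le m$ by Noether's bound, the theorems of \cite{Rainer09} quoted above are special cases. For a finite reflection group, and for the adjoint representation of a compact connected simple group, $\theta$ is the largest degree of a basic invariant; for $E_8$ this replaces $696729600$ by $30$. For a finite abelian group $\theta$ is the largest order of a character occurring in $V_\C$. Such examples suggest that $\theta$ is always $\ga$, but this is false. For isotropic functions of two symmetric $3\times3$ matrices we have $\ga=3$, $\be=4$, and $10/3\le\theta<4$.

Composition problems in Denjoy--Carleman classes were studied by Thilliez \cite{Thilliez97} for analytic mappings between spaces of equal dimension, and by Belotto da Silva, Bierstone, and Chow \cite{BBC18} for generically submersive mappings. The mapping $\si$ is generically submersive only if the $\si_i$ are algebraically independent. The later paper \cite{Rainer19} removes the loss in Chevalley's restriction theorem for Cartan decompositions, but does not concern the passage from $f$ to $F$. The closest model for our answer is Thilliez' theorem \cite{Thilliez02} that the loss in division by an analytic germ of two variables is given by a {\L}ojasiewicz exponent.

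The proof does not reduce to the symmetric group. We split $f$ into entire functions, push these down to $\si(V_\C)$, extend them holomorphically to small balls in $\C^p$, and glue. Describing smoothness by holomorphic approximation goes back to Dyn'kin \cite{Dynkin80}, and extension by summing cut off approximants to Paw{\l}ucki and Ple\'sniak \cite{PP88}. Sections \ref{secDC} and \ref{secQ} contain the analytic and the geometric tools. The main theorem is proved in section \ref{secmain}, and section \ref{secval} is about the value of $\theta$.

\section{Denjoy--Carleman classes}\label{secDC}

The letters $C$ and $c$ denote positive constants which may change from line to line. Functions may be complex valued; this does not affect \eqref{star}.

\subsection{Weight sequences}\label{weights}
We keep the terminology of \cite{Rainer09}. A \emph{DC-weight sequence} is a sequence $M=(M_k)_{k\ge0}$ with $M_0=1$ whose quotients $M'_k:=M_{k+1}/M_k$ satisfy $1\le M_k'\le M_{k+1}'$ and $M'_k\le C^{k+1}$. The class $C^M(U)$ consists of the smooth functions on $U$ with $|\p^\al f|\le C^{|\al|+1}|\al|!\,M_{|\al|}$ on each compact subset, $C$ depending on the subset. It is stable under products, derivatives, and composition. We write $M\preceq N$ if $M_k\le C^kN_k$ for all $k$, and we put
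\[
h_M(t):=\inf_{k\ge0}M_kt^k\qquad(t>0).
\]
The sequence $M$ is \emph{strongly non-quasianalytic} if
\begin{equation}\label{snq}
S_j:=\sum_{k\ge j}\frac1{(k+1)M_k'}\le\frac C{M_j'}\qquad(j\ge0).
\end{equation}
It is \emph{strongly regular} if it also has \emph{moderate growth}, that is, $M_{j+k}\le C^{j+k}M_jM_k$. For $s>0$ the sequence $k!^s$ is strongly regular and defines the Gevrey class $\cG^{1+s}$.

Let $\mu_j:=M_j^{1/j}$, an increasing sequence. Condition \eqref{snq} reads $S_j\le C(j+1)(S_j-S_{j+1})$, so that $S_j=O(j^{-a})$ for some $a>0$. As $S_j\ge1/(2M'_{2j})$, it implies
\begin{equation}\label{lower}
\mu_j\ge cj^a.
\end{equation}
Moderate growth gives $\mu_{2j}\le C\mu_j$, and so, for some $b>0$,
\begin{equation}\label{upper}
\mu_m\le C(m/j)^b\mu_j\qquad(1\le j\le m).
\end{equation}

\subsection{Decomposition into entire functions}\label{decomp}

\begin{lemma*}
Let $M$ be a DC-weight sequence, let $f\in C^M(\R^n)$ have compact support, and let $q\ge2$. There are constants $B,C$, numbers $\ep_j\in[1/j,1]$, and entire functions $f_j$, $j\ge1$, such that $f=\sum_jf_j$ on $\R^n$ and
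\[
|f_j(z)|\le Cj^{-q}h_M(B\ep_j)\qquad\text{for }|\on{Im}z|\le\ep_j.
\]
If $f$ is invariant under a subgroup of $\on O(n)$, then so is each $f_j$.
\end{lemma*}

\begin{demo}{Proof}
Put $f_j(z)=(2\pi)^{-n}\int_{j-1\le|\xi|<j}\hat f(\xi)e^{i\xi\cdot z}\,d\xi$. These functions inherit the invariance of $f$. We have $|\hat f(\xi)|\le C^{k+1}k!M_k|\xi|^{-k}$ for all $k$. Shifting $k$ by a fixed amount and using $M_k'\le C^{k+1}$, we find $B_0\ge1$ such that
\[
|f_j(z)|\le Cj^{-q}\,k!M_k(B_0/j)^k\,e^{j|\on{Im}z|}\qquad(j\ge1,\ k\ge0).
\]
Let $t=j/(eB_0)$ and let $l\ge0$ be the least index with $(l+1)M_l'\ge t$. Then $l<t<j$, and $k!M_kt^{-k}$ is minimal at $k=l$. Set $\ep_j=(l+1)/j$. The choice $k=l$ gives $|f_j(z)|\le Cj^{-q}l!M_lt^{-l}$ for $|\on{Im}z|\le\ep_j$. Finally,
\[
l!M_lt^{-l}\le\Big(\frac{l+1}t\Big)^kM_k=(eB_0\ep_j)^kM_k\qquad\text{for all }k.
\]
For $k\le l$ this follows from minimality, and for $k>l$ from $(l+1)M_i'\ge t$, $i\ge l$.
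\qed\end{demo}

\subsection{Cutting off holomorphic functions}\label{cut}
The following is a variant of Bruna's cutoff functions \cite{Bruna80}. We estimate the product $\phi H$ directly, and this is why moderate growth is not needed.

\begin{lemma*}
Let $N$ be a strongly non-quasianalytic DC-weight sequence and let $B\ge1$. There is a constant $C$ with the following property. For each $r\in(0,1]$ there is a smooth $\phi$ on $\R^p$, supported in $[-r,r]^p$, with $\sum_{y\in r\Z^p}\phi(\cdot-y)=1$, such that
\[
|\p^\al(\phi H)|\le C^{|\al|}|\al|!\,N_{|\al|}\qquad\text{for all }\al
\]
whenever $H$ is holomorphic on the polydisc $\{\max_i|w_i|<2r\}$ and $|H|\le h_N(Br)$.
\end{lemma*}

\begin{demo}{Proof}
Let $s=eBr$ and let $l\ge0$ be the least index with $sN_l'\ge1$. Put $b_k=l/s$ for $k<l$ and $b_k=(k+1)N_k'$ for $k\ge l$, and let $A_k=b_0\cdots b_{k-1}$. The sequence $(b_k)$ increases and $b_k\ge(k+1)/s$. Hence $A_jA_k\le A_{j+k}$ and $A_k\ge k!s^{-k}$. By \eqref{snq}, $\sum_k1/b_k\le Cs$.

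Convolve the normalized characteristic functions of centered intervals of lengths $c/b_k$, $k\ge0$. For a suitable $c$ independent of $r$ this yields a smooth $u$ with support in $[-r/2,r/2]$, $\int u=1$, and $\|u^{(k)}\|_{L^1}\le(2/c)^kA_k$; see \cite[1.3.5]{Hormander}. Let $\phi$ be the $p$-fold tensor power of $u*1_{[-r/2,r/2]}$. Its translates sum to $1$, and $|\p^\al\phi|\le C^{|\al|}A_{|\al|}$. On the support of $\phi$, Cauchy's estimates give $|\p^\al H|\le(eB)^{|\al|}A_{|\al|}\sup|H|$, and $\sup|H|\le e^{-l}s^lN_l$. With $k=|\al|$, Leibniz's rule gives
\[
|\p^\al(\phi H)|\le C^kA_ke^{-l}s^lN_l.
\]
If $k\le l$, then $s^lN_l\le s^kN_k$, and so $A_ke^{-l}s^lN_l\le l^ke^{-l}N_k\le k!N_k$. If $k>l$, then $A_ke^{-l}s^lN_l=(l^le^{-l}/l!)\,k!N_k\le k!N_k$.
\qed\end{demo}

\section{The complex quotient}\label{secQ}

\subsection{The setting}\label{setting}
Let $G$, $V=\R^n$, and $\si$ be as in the introduction. Put $d_i=\deg\si_i$ and $\be=\max_id_i$. Let $\ga$ be the least integer such that the $\si_i$ with $d_i\le\ga$ have the same common zeros in $V_\C$ as all the $\si_i$. By a theorem of Hilbert, $\C[V_\C]^G$ is integral over the algebra generated by these $\si_i$; see \cite{DK15}. We write $B(a,r)$ for open complex balls and $\|P\|_{x,r}:=\sup_{B(x,r)}|P|$.

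The set $Z:=\si(V_\C)\subseteq\C^p$ is a closed irreducible variety with coordinate ring $\C[V_\C]^G$. It is Cohen--Macaulay \cite{HR74}. Let $\cM$ be the set of $z\in V_\C$ with $\langle Xz,z\rangle=0$ for all $X\in\on{Lie}(G)$, where $\langle\ ,\ \rangle$ is the Hermitian product. This is a closed semialgebraic cone containing $V$. By the Kempf--Ness theorem (see \cite{Schwarz89}), $\si|_\cM$ maps onto $Z$ and its fibers are the $G$-orbits. By homogeneity,
\begin{equation}\label{proper}
|z|\le C\max_i|\si_i(z)|^{1/d_i}\qquad(z\in\cM).
\end{equation}
In particular $\si|_\cM$ is proper. A $G$-invariant entire function on $V_\C$ induces a holomorphic function on $Z$, because its homogeneous components are polynomials in $\si$ and, by \eqref{proper}, their sum converges locally uniformly on $Z$.

For $w\in Z$, $x\in V$, and $\de>0$ we define
\begin{align*}
\dd(w,x)&:=\min\{|z-x|:z\in V_\C,\ \si(z)=w\},\\
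Z(x,\de)&:=\text{the connected component of $\si(x)$ in }Z\cap B(\si(x),\de),\\
W(x,\de)&:=\text{the connected component of $x$ in }\cM\cap\si^{-1}(B(\si(x),\de)).
\end{align*}
Then $\dd(w,gx)=\dd(w,x)$ for $g\in G$. With $r\cdot w:=(r^{d_i}w_i)_i$ we have $\dd(r\cdot w,rx)=r\dd(w,x)$ for $r>0$. Moreover
\begin{equation}\label{onto}
\si(W(x,\de))=Z(x,\de).
\end{equation}
Indeed, $G.W(x,\de)$ and its complement in $\cM\cap\si^{-1}(B(\si(x),\de))$ are invariant and relatively closed. So their images are disjoint and relatively closed, and the connected set $\si(W(x,\de))$ is open and closed in $Z\cap B(\si(x),\de)$.

\subsection{Slices}\label{slices}
Let $x_0\in V\setminus\{0\}$, $H=G_{x_0}$, and $S=(T_{x_0}G.x_0)^\perp$. Let $\ta$ be a minimal system of basic invariants of $H$ on $S$; the objects of \ref{setting} for this representation get the index $H$. There is a polynomial map $\Lambda$ with $\si(x_0+\ze)=\Lambda(\ta(\ze))$ for $\ze\in S_\C$. By Luna's slice theorem \cite{Luna73}, $\Lambda:(Z_H,0)\to(Z,\si(x_0))$ is a local biholomorphism. Its inverse is the restriction of a holomorphic map $\Phi$ defined near $\si(x_0)$ in $\C^p$. Clearly
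\begin{equation}\label{dslice}
\dd(w,x_0+\xi)\le\dd_H(\Phi(w),\xi)\qquad(\xi\in S,\ w\in Z\text{ near }\si(x_0)).
\end{equation}
Apply the inverse function theorem to $(X,\ze)\mapsto e^X(x_0+\ze)$, with $X$ in the complexification of a complement of $\on{Lie}(H)$. We obtain a holomorphic map $\on{pr}$ from a neighborhood of $x_0$ in $V_\C$ to $S_\C$ such that
\begin{equation}\label{retr}
\on{pr}(x_0+\ze)=\ze,\qquad\Phi\circ\si=\ta\circ\on{pr},
\end{equation}
and $x_0+\on{pr}(x)\in G.x$ for real $x$. Furthermore,
\begin{equation}\label{degslice}
\be_H\le\be,\qquad\ga_H\le\ga.
\end{equation}
The first inequality (cf.\ \cite{KLMR06}) holds because $\ta$ is a power series in the $\si_i(x_0+\ze)-\si_i(x_0)$, whose homogeneous components are $H$-invariants of degree at most $\be$. For the second, suppose that the homogeneous $H$-invariants of degrees $1,\ldots,\ga$ vanish at $\ze$. Then $t\mapsto\si_i(x_0+t\ze)$ is constant if $d_i\le\ga$, hence for all $i$ by integrality. So $\ta(t\ze)=0$ for small $t$.

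As in \cite{Schwarz75}, we shall use induction on $G$, ordered by dimension and then by the number of components. If $V^G=0$, all the groups $H$ are proper subgroups. The unit sphere of $V$ is then covered by finitely many sets $G.\{x_0+\xi:\xi\in S,\ |\xi|<c\}$, with $c$ so small that the above applies on a neighborhood of their closures.

\subsection{The distance to a fiber}\label{dist}
For $x\in V$ let $\cP^D_x$ be the space of invariant polynomials of degree at most $D$ which vanish at $x$. We regard them also as functions on $Z$. By the Schwarz lemma,
\begin{equation}\label{schwarz}
\lambda\|P\|_{x,\ep}\le\|P\|_{x,\lambda\ep}\qquad(P\in\cP^D_x,\ \lambda\ge1).
\end{equation}

\begin{lemma*}
\textup{(1)} For each $R$ there is $C$ such that $\dd(w,x)\le C|w-\si(x)|^{1/\be}$ for all $x\in V$ and $w\in Z$ with $|x|,|w|\le R$.

\textup{(2)} There are $D$ and $C_0$ with the following property. If $x\in V$, $w\in Z$, $\ep>0$, and $|P(w)|\le\|P\|_{x,\ep}$ for all $P\in\cP_x^D$, then $\dd(w,x)\le C_0\ep$.
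\end{lemma*}

\begin{demo}{Proof}
The statements do not depend on the choice of $\si$, and they are trivial if $V=V^G$. They pass from $(V^G)^\perp$ to $V$, since we may take linear coordinates on $V^G$ as part of $\si$. So we assume $V^G=0$ and use induction on $G$. Let $K$ be a large constant.

(1) Put $\ep=|w-\si(x)|^{1/\be}$, a bounded quantity. If $|x|\le K\ep$, then $|w_i|\le C\ep^{d_i}$, and \eqref{proper} gives $\dd(w,x)\le C\ep$. Otherwise let $r=|x|$. Then
\[
|r^{-1}\cdot w-\si(x/r)|\le C(\ep/r)^\be\le CK^{-\be}.
\]
It is therefore enough to treat the case that $|x|=1$ and $\ep$ is small. We may then suppose that $x=x_0+\xi$ lies in one of finitely many slices. As $|\Phi(w)-\ta(\xi)|\le C\ep^\be$, the claim follows from the induction hypothesis, \eqref{dslice}, and \eqref{degslice}.

(2) Let $D'\ge1$ be a degree which works for the finitely many slices, and put $D=\be D'$. The hypothesis for $P=\si_i-\si_i(x)$ gives $|w_i-\si_i(x)|\le C\ep(|x|+\ep)^{d_i-1}$. If $|x|\le K\ep$, we conclude by \eqref{proper} as before. The statement is invariant under dilations. So in the remaining case we may suppose that $|x|=1$, that $\ep$ is small, and that $x=x_0+\xi$. Then $|w-\si(x)|\le C\ep$.

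Let $Q$ be an $H$-invariant polynomial on $S_\C$ of degree at most $D'$ with $Q(\xi)=0$ and $\|Q\|_{\xi,\ep}=1$. Its coefficients are $O(\ep^{-D'})$. Write $Q=\tilde Q\circ\ta$, where $\tilde Q$ depends linearly on $Q$. Then $\tilde Q\circ\Phi$ is $O(\ep^{-D'})$ on a fixed neighborhood of $\si(x_0)$. Hence its Taylor polynomial $T$ of order $D'$ at $\si(x)$ satisfies
\[
|T-\tilde Q\circ\Phi|=O(\ep)\qquad\text{on }B(\si(x),C\ep).
\]
The polynomial $P=T\circ\si$ belongs to $\cP_x^D$. For $z\in B(x,\ep)$ we get from \eqref{retr} that $P(z)=Q(\on{pr}z)+O(\ep)$ and $|\on{pr}z-\xi|\le C\ep$. Thus $\|P\|_{x,\ep}\le C$. The hypothesis yields $|T(w)|\le C$, and so $|\tilde Q(\Phi(w))|\le C$. By \eqref{schwarz}, the point $\Phi(w)$ satisfies the hypothesis of (2) for $H$, $\xi$, and $C\ep$. Induction and \eqref{dslice} finish the proof.
\qed\end{demo}

\subsection{The exponent}\label{theta}
For $0<\de\le1$ put
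\[
\rho(\de):=\sup\{\dd(w,x):x\in V,\ |x|\le1,\ w\in Z(x,\de)\}.
\]
This is an increasing function. By Hardt's triviality theorem \cite[9.3.2]{BCR}, the sets $Z(x,\de)$ and $W(x,\de)$ form semialgebraic families. So $\rho$ is semialgebraic.

Lemma \ref{dist}(1) gives $\rho(\de)\le C\de^{1/\be}$. By the definition of $\ga$ there are $v\in V_\C$ and an index $i_0$ such that
\begin{equation}\label{v}
\si_i(v)=0\ \text{ if }d_i<\ga,\qquad d_{i_0}=\ga,\qquad\si_{i_0}(v)=1.
\end{equation}
Then $\si(tv)=O(t^\ga)$ as $t\downarrow0$, whereas $\dd(\si(tv),0)=ct$. Hence $\rho(\de)\ge c\de^{1/\ga}$. Since a positive semialgebraic function is asymptotic to a multiple of a rational power, the following makes sense.

\begin{definition*}
The \emph{exponent} $\theta=\theta(G,V)$ is the rational number such that
\[
c\,\de^{1/\theta}\le\rho(\de)\le C\,\de^{1/\theta}\qquad(0<\de\le1).
\]
\end{definition*}

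We have $\ga\le\theta\le\be$. A change of generators transforms $Z$ by a polynomial isomorphism and does not affect $\theta$.

\subsection{Holomorphic extension from $Z$}\label{ext}
The next lemma combines the idea of Mostowski's regular projections \cite{Mostowski85} with the use of a free module and Cramer's rule as in \cite{BR83} and \cite[3.7]{Rainer09}.

\begin{lemma*}
For each $R$ there are constants $c_1,C,A>0$ with the following property. If $a\in Z$, $|a|\le R$, $0<\de\le1$, and $g$ is a bounded holomorphic function on $Z\cap B(a,\de)$, then there is a holomorphic function $H$ on $B(a,c_1\de)$ which equals $g$ on $Z\cap B(a,c_1\de)$ and satisfies $|H|\le C\de^{-A}\sup|g|$.
\end{lemma*}

\begin{demo}{Proof}
Let $\ell=\dim_\C Z\ge1$, and consider
\[
\Sigma=\Sigma_{a,\de}:=\{(w-a)/\de:w\in Z,\ |w-a|=\de\}.
\]
A sphere contains no non-constant holomorphic disc. So the sets $\Sigma$ form a semialgebraic family of real dimension at most $2\ell-1$. By \cite[5.7]{YC04}, each of them is covered by $C\eta^{1-2\ell}$ balls of radius $\eta\le1$ with centers in $\Sigma$, where $C$ is independent of $a,\de,\eta$.

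For a unit vector $u$, the linear maps $\pi:\C^p\to\C^\ell$ with $\|\pi\|\le1$ and $|\pi u|\le3\eta$ form a set of volume $O(\eta^{2\ell})$. The union of these sets over all centers has volume $O(\eta)$. Hence, for a fixed small $\eta$, every $\Sigma$ admits a $\pi$ with $\|\pi\|\le1$ and $|\pi|>2\eta$ on $\Sigma$. By Noether normalization, the $\pi$ for which $\pi|_Z$ is a finite morphism are dense. Fix a finite $\eta$-net of the unit ball which consists of such maps. For all $a$ and $\de$, some member $\pi$ of the net satisfies $|\pi|>\eta$ on $\Sigma_{a,\de}$.

Put $U=B(\pi a,\eta\de)\subseteq\C^\ell$. The set $Z\cap\pi^{-1}(U)$ does not meet the boundary of $B(a,\de)$. Extending $g$ by zero outside this ball, we get a holomorphic function on $Z\cap\pi^{-1}(U)$. Since $Z$ is Cohen--Macaulay, $\C[Z]$ is a projective module over $\C[\pi]$, hence free by the Quillen--Suslin theorem. Let the polynomials $e_1,\ldots,e_m$ represent a basis. As $\pi|_Z$ is finite, they also form a basis of the analytic direct image of $\mathcal O_Z$. Thus
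\[
g=\sum_i(g_i\circ\pi)\,e_i\quad\text{on }Z\cap\pi^{-1}(U),\qquad g_i\in\mathcal O(U).
\]
If $w^1,\ldots,w^m$ are the points of $Z$ over a generic $t\in\C^\ell$, then $\Delta(t):=\det(e_i(w^k))^2$ is a non-zero polynomial in $t$, the discriminant of the basis. The $w^k$ are uniformly bounded for $t\in U$. So Cramer's rule gives $|\Delta g_i|\le C\sup|g|$ on $U$.

Choose a unit vector $v_0$ at which the leading form of $\Delta$ does not vanish. The polynomials $\lambda\mapsto\Delta(t+\lambda v_0)$ all have the same degree $A$ and the same leading coefficient. By Jensen's formula, the mean of $\log|\Delta(t+\lambda v_0)|$ over $|\lambda|=\eta\de/2$ is at least $\log(c\de^A)$. Since $\log|g_i|$ is plurisubharmonic, $|g_i|\le C\de^{-A}\sup|g|$ on $B(\pi a,\eta\de/2)$. Take $c_1=\eta/2$ and $H=\sum_i(g_i\circ\pi)e_i$. The constants are uniform because the net is finite.
\qed\end{demo}

\section{Invariant functions in Denjoy--Carleman classes}\label{secmain}

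\subsection{The main theorem}\label{main}

\begin{theorem*}
Let $V\ne0$ be a finite dimensional orthogonal representation of a compact Lie group $G$, and let $\si$, $\ga$, and $\theta$ be as in \ref{setting} and \ref{theta}. Let $M$ and $N$ be DC-weight sequences.
\begin{enumerate}
\item If $N$ is strongly non-quasianalytic and
\begin{equation}\label{cond}
\sup_{k\ge1}\Big(\frac{M_{\lceil\theta k\rceil}}{N_k}\Big)^{\frac1k}<\infty,
\end{equation}
then $C^M(V)^G\subseteq\si^*C^N(\R^p)$.
\item If $C^M(V)^G\subseteq\si^*C^N(\R^p)$, then $\sup_{k\ge1}(M_{\ga k}/N_k)^{1/k}<\infty$.
\item If $C^M(V)^G\subseteq\si^*C^N(\R^p)$ and $M$ is strongly regular, then $M^t\preceq N$ for every $0<t<\theta$.
\end{enumerate}
\end{theorem*}

\begin{corollary*}
Let $M$ be strongly regular and $t>0$. Then $C^M(V)^G\subseteq\si^*C^{M^t}(\R^p)$ if and only if $t\ge\theta$. In particular, for $s,t>0$,
\[
\cG^{1+s}(V)^G\subseteq\si^*\cG^{1+t}(\R^p)\quad\Longleftrightarrow\quad t\ge\theta s.
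\]
\end{corollary*}

\begin{demo}{Proof}
Let $t\ge\theta$. Since $t\ge1$, the sequence $M^t$ inherits \eqref{snq}. By \eqref{upper}, $M_{\lceil\theta k\rceil}\le(C\mu_k)^{\theta k+1}\le C^kM_k^t$. So (1) applies. If $t<t_1<\theta$, then $M^{t_1}\preceq M^t$ fails because $\mu_k\to\infty$, and (3) excludes the inclusion.
\qed\end{demo}

\begin{remarks*}
(i) If $\theta=\ga$ and $N$ is strongly non-quasianalytic, then \eqref{cond} is necessary and sufficient for \eqref{star}. If $\theta>\ga$, we prove that the exponent is optimal, but we do not claim that \eqref{cond} is necessary for every individual pair $M,N$.

(ii) Part (1) holds a fortiori with $\be$ in place of $\theta$. It covers the $q$-Gevrey sequences $q^{k^2}$, which do not have moderate growth.

(iii) The deduction of \cite[4.1]{Rainer09} uses nothing but \eqref{star} for $V_1\oplus V_2^*$. Hence that representation theorem for equivariant $C^M$-mappings $V_1\to V_2$ holds for all compact $G$, under the hypotheses of (1) with $\theta=\theta(G,V_1\oplus V_2^*)$.
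\end{remarks*}

\subsection{Proof of (1)}
Let $f\in C^M(V)^G$. It suffices to find $F\in C^N(\R^p)$ with $f=F\circ\si$ on the closed unit ball. Indeed, by dilation we then get $F_i\in C^N(\R^p)$ with $f=F_i\circ\si$ for $|x|^2\le i+1$. Write $|x|^2=Q(\si(x))$ with a polynomial $Q$. Choose $\psi\in C^N(\R)$ with support in $[-1,1]$ whose integer translates sum to $1$ (lemma \ref{cut}). The locally finite sum $\sum_{i\ge0}\psi(Q-i)F_i$ is then a global solution.

By \eqref{lower}, $k!^a\preceq N$ for some $a>0$. So \eqref{cond} persists if we replace $M_k$ by $\max\{M_k,k!^{a/\theta}\}$, which is again a DC-weight sequence. After multiplying $f$ by a radial Gevrey cutoff function, we may thus assume that $f$ has compact support.

Let $X=\si(\{x\in V:|x|\le1\})$, and let $c_1$ and $A$ be the constants of lemma \ref{ext} for a ball containing $X$. Decompose $f=\sum_jf_j$ by lemma \ref{decomp}, with $q=A\theta+2$. We view the $f_j$ as holomorphic functions on $Z$. Restricting the infimum in $h_M$ to the indices $\lceil\theta k\rceil$ and using \eqref{cond}, we obtain
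\begin{equation}\label{fj}
|f_j(\si(z))|\le Cj^{-q}h_N(B_1\ep_j^\theta)\qquad(|\on{Im}z|\le\ep_j)
\end{equation}
with $B_1$ independent of $j$. Put $\de_j=c\ep_j^\theta$, where $c\le1/2$ is so small that $\rho(2\de_j)\le\ep_j$ for all $j$.

Let $w^0\in X$. Define $g$ on $Z\cap B(w^0,\de_j)$ to be $f_j$ on the connected components which meet $X$, and $0$ on the others. A component containing $\si(x)$, where $|x|\le1$, lies in $Z(x,2\de_j)$. Each of its points is therefore of the form $\si(z)$ with $|\on{Im}z|\le|z-x|\le\ep_j$. So $g$ obeys the bound \eqref{fj}. Put $r_j=c_1\de_j/(4\sqrt p)$. Since $\ep_j\ge1/j$, lemma \ref{ext} provides a holomorphic $H$ on $B(w^0,c_1\de_j)$ with
\begin{equation}\label{H}
H=f_j\ \text{ on }X\cap B(w^0,c_1\de_j),\qquad|H|\le Cj^{-2}h_N(B_2r_j),
\end{equation}
where $B_2\ge1$ and $C$ do not depend on $j$ or $w^0$.

For each $y\in r_j\Z^p$ such that $y+[-r_j,r_j]^p$ meets $X$, choose $w^0$ in the intersection, and let $H_{j,y}$ be the function in \eqref{H}. It is defined on the polydisc of radius $2r_j$ about $y$. Let $\phi_j$ be the function of lemma \ref{cut} for $B_2$ and $r_j$, and set
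\[
F_j:=\sum_y\phi_j(\cdot-y)H_{j,y}.
\]
Then $F_j=f_j$ on $X$. The supports have bounded overlap, so that
\[
|\p^\al F_j|\le j^{-2}C^{|\al|+1}|\al|!\,N_{|\al|}\qquad\text{on }\R^p.
\]
Hence $F=\sum_jF_j$ is of class $C^N$, and $F\circ\si=f$ on the unit ball. \qed

\subsection{Uniform estimates}\label{unif}
Let $E$ be the Banach space of smooth invariant functions on $V$ with finite norm $\|f\|_M:=\sup_{x,\al}|\p^\al f(x)|/(|\al|!M_{|\al|})$. Fix an open ball $U\subseteq\R^p$ which contains $\si(\{|x|\le2\})$.

\begin{lemma*}
If \eqref{star} holds, there is $C$ such that each $f\in E$ equals $F\circ\si$ on $\{|x|<2\}$ for some $F\in C^\infty(U)$ with $|\p^\al F|\le C^{|\al|+1}|\al|!\,N_{|\al|}\|f\|_M$.
\end{lemma*}

\begin{demo}{Proof}
For $l\ge1$ consider the pairs $(f,F)\in E\times C^\infty(U)$ such that $f=F\circ\si$ on $\{|x|<2\}$ and $\sup|\p^\al F|/(l^{|\al|}|\al|!N_{|\al|})<\infty$. They form a Banach space $E_l$. By \eqref{star}, the images of the projections $E_l\to E$ cover $E$. By Baire's theorem one image is non-meager, and the open mapping theorem applies.
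\qed\end{demo}

\subsection{Proof of (2)}
Take $v$ and $i_0$ from \eqref{v}. Let $k\ge1$, put $\ep=1/M'_{\ga k}$, and consider
\[
f(z)=\si_{i_0}(z)^k\exp\big(-k(z_1^2+\cdots+z_n^2)/\ep^2\big).
\]
For $|\on{Im}z|\le\sqrt n\,\ep$ we have $|f(z)|\le(C\ep^\ga)^k$. Thus $|\p^\al f|\le\al!\,C^k\ep^{\ga k-|\al|}$ on $V$. The sequence $\ep^jM_j$ is minimal at $j=\ga k$, and so $\|f\|_M\le C^k/M_{\ga k}$.

Let $F$ be given by lemma \ref{unif}, and let $\widehat F$ be its Taylor series at $0$. Then $f(tv)=\widehat F(\si(tv))$ as formal series in $t$. On the left the coefficient of $t^{\ga k}$ is $1$. As $\si(tv)=O(t^\ga)$, on the right it involves only the derivatives of $F$ of order at most $k$. Therefore $1\le C^kN_k\|f\|_M\le C^kN_k/M_{\ga k}$. \qed

\subsection{Propagation of smallness}\label{prop}
The sets $W(x,\de)$ may have very thin necks. We show that a holomorphic function loses only a power of $\log(1/\de)$ in the exponent when its smallness is carried through them. The use of annuli for this purpose is in the spirit of \cite{BN19}; smallness is propagated along complex branches, for a division problem, in \cite{BK26}.

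\begin{lemma*}
Let $x(\de)\in V$ and $z(\de)\in W(x(\de),\de)$ depend semialgebraically on small $\de>0$, with $|x(\de)|\le1$ and $z(\de)\ne x(\de)$. There are constants $K$ and $A$ such that the following holds for small $\de$. The set
\[
\Omega_\de:=\{z\in V_\C:|z|\le K,\ |\si(z)-\si(x(\de))|\le K\de\}
\]
contains $z(\de)$ and $B(x(\de),2\de)$, and each entire function $g$ with $|g|\le1$ on $\Omega_\de$ satisfies
\[
\log|g(z(\de))|\le L^{-A}\log\|g\|_{x(\de),\de},\qquad L:=\log(1/\de).
\]
\end{lemma*}

\begin{demo}{Proof}
By Hardt's theorem there is a continuous semialgebraic family of paths $p_\de:[0,1]\to W(x(\de),\de)$ from $x(\de)$ to $z(\de)$, for $0<\de\le\de_0$. Let $\Gamma$ be the closure of the set of points
\[
\Big(\de,\ x(\de),\ p_\de(t),\ \frac{\si(p_\de(t))-\si(x(\de))}\de\Big),\qquad0<\de\le\de_0,\ t\in[0,1].
\]
It is semialgebraic of dimension $2$, and compact by \eqref{proper}. By the uniformization theorem, $\Gamma$ is the image of a compact real analytic surface under an analytic map. After blowing up, the first component of this map has normal crossings on each component of the surface where it is not identically zero; see \cite[0.1, 4.9]{BM88}. We obtain finitely many maps $\phi=(\phi_0,\ldots,\phi_3):[0,1]^2\to\Gamma$ with the following properties:
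\begin{itemize}
\item their images cover the part of $\Gamma$ where $\de>0$ is small;
\item they extend to bounded holomorphic maps on $\{|u|,|v|<2\}$;
\item $\phi_0=c_0u^iv^j$ with $c_0>0$, $i\ge1$, $j\ge0$.
\end{itemize}
The identity $\si(\phi_2)-\si(\phi_1)=\phi_0\phi_3$ persists on the bidisc.

Fix a small $\de$ and put $L'=\log(c_0/\de)$. If $j\ge1$, the arc $\{\phi_0=\de\}\subseteq[0,1]^2$ is parameterized by
\[
(u,v)=(e^{-\lambda/i},e^{(\lambda-L')/j}),\qquad0\le\lambda\le L'.
\]
This formula maps the complex disc with diameter $[-\frac12,L'+\frac12]$ into the bidisc. If $j=0$, use $(u,v)=(e^{-L'/i},\lambda)$, $0\le\lambda\le1$, and the disc with diameter $[-\frac12,\frac32]$. In both cases $\phi_0=\de$ and $\phi_1=x(\de)$ on the arc, hence on the disc. Composing with $\phi_2$ and rescaling, we get a bounded number of holomorphic maps $\psi$ on the unit disc $\D$ with
\[
|\psi|\le C,\qquad|\si\circ\psi-\si(x(\de))|\le C\de,
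\]
and numbers $r\le1-c/L$ such that $p_\de([0,1])$ is the union of the sets $\psi([-r,r])$. Choose $K$ so large that $\Omega_\de$ contains the $2\de$-neighborhoods of all the sets $\psi(\D)$. Since the path is connected, $x(\de)$ and $z(\de)$ are joined by a chain of boundedly many points, in which consecutive points $z',z''$ lie in a common set $\psi([-r,r])$.

After composing with an automorphism of $\D$ we have $z'=\psi(0)$ and $z''=\psi(t_0)$ with $|t_0|\le1-c/L^2$. Let $c\de\le\eta\le\de$ and $|y|\le\eta/2$. The function $t\mapsto g(\psi(t)+y)$ is bounded by $1$ on $\D$, and by $\|g\|_{z',\eta}$ for $|t|\le c\eta$. The three circles theorem gives
\[
\log\|g\|_{z'',\eta/2}\le cL^{-3}\log\|g\|_{z',\eta}.
\]
Iterating this along the chain proves the lemma.
\qed\end{demo}

\subsection{Proof of (3)}
Suppose that \eqref{star} holds, but that $M^t\preceq N$ fails for some $t<\theta$. Then
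\begin{equation}\label{bad}
N_m^{1/m}\le\mu_m^t
\end{equation}
for infinitely many $m$. We let $m\to\infty$ through these values. Fix $t'$ and $\kappa$ with $t<t'<\theta$ and $t'/\theta<\kappa<1$, and put $\de=\mu_m^{-t'}$. By \eqref{lower} and \eqref{upper}, $L=\log(1/\de)$ is comparable to $\log m$.

By \eqref{onto} and semialgebraic choice, there are $x=x(\de)$ and $z=z(\de)$ as in lemma \ref{prop} with $\dd(\si(z),x)\ge\rho(\de)/2$. Put $\ep=\rho(\de)/(8C_0)$, which is comparable to $\mu_m^{-t'/\theta}$. Lemma \ref{dist}(2) for the radius $3\ep$, together with \eqref{schwarz}, yields $P\in\cP_x^D$ with
\[
\|P\|_{x,\ep}=1,\qquad|P(z)|\ge3.
\]

Let $s=a(1-\kappa)$, with $a$ from \eqref{lower}. Choose a radial $\varphi\in\cG^{1+s}(V)$ with integral $1$ and support in $\{|y|\le1/8\}$. Let $\chi$ be the convolution of $\ep^{-n}\varphi(\cdot/\ep)$ with the characteristic function of the $\ep/4$-neighborhood of $G.x$. Then $\chi$ is invariant, equals $1$ near $x$, and is supported in the $\ep/2$-neighborhood of $G.x$. Our test function is
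\[
f=\chi P^k,
\]
where $k$ will be chosen presently. We have $|P^k|\le1$ on the complex $\ep$-neighborhood of $G.x$. Hence $|\p^\al f|\le C(C/\ep)^{|\al|}|\al|!^{1+s}$, uniformly in $k$. Since $j^s\le C\mu_j^{1-\kappa}$, it follows that
\[
\|f\|_M\le C+C\sup_{j\ge1}\Big(\frac C{\ep\mu_j^\kappa}\Big)^j.
\]
The $j$-th term exceeds $1$ only if $\mu_j\le C\mu_m^{t'/(\theta\kappa)}$. As $t'/(\theta\kappa)<1$, \eqref{lower} and \eqref{upper} show that this forces $j\le m^{1-2\eta}$ for large $m$, with a fixed $\eta\in(0,1/2)$. Thus $\log\|f\|_M\le Cm^{1-2\eta}\log m$. We take $k=\lceil m^{1-\eta}\rceil$, so that $\|f\|_M\le e^{o(k)}$.

Let $F$ be given by lemma \ref{unif}, and let $T$ be its Taylor polynomial of order $m$ at $\si(x)$. By \eqref{bad}, $N_j\le\mu_m^{tj}$ for $j\le m$. So on $\Omega_\de$ we have
\[
|T\circ\si|\le C\|f\|_M\sum_{j\le m}(C\mu_m^{t-t'})^j\le e^{o(k)}.
\]
Since $\deg P\le D$, we also have $|P|\le C\ep^{-D}$ on $\Omega_\de$. Hence the polynomial $g=P^k-T\circ\si$ is bounded by $e^{CkL}$ on $\Omega_\de$. It vanishes at $x$ to order greater than $m$, because $P^k=F\circ\si$ near $x$ in $V$. By the Schwarz lemma, $\|g\|_{x,\de}\le2^{-m}e^{CkL}$. Lemma \ref{prop}, applied to $e^{-CkL}g$, gives
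\[
\log|g(z)|\le CkL-mL^{-A}\log2\longrightarrow-\infty.
\]
But $|g(z)|\ge3^k-e^{o(k)}\to\infty$. This contradiction proves (3), and with it theorem \ref{main}. \qed

\section{The value of the exponent}\label{secval}

\subsection{Coregular and polar representations}
If the $\si_i$ are algebraically independent, then $Z=\C^p$, all generators are needed to define the null cone, and
\[
\ga=\theta=\be.
\]
This applies to finite reflection groups and to polar representations of connected groups \cite{DK85}. For $\on S_n$ on $\R^n$ we recover Bronshtein's exponent $n$. For any polar representation with section $\Sigma$ and Weyl group $W$, the isomorphism $\R[V]^G\cong\R[\Sigma]^W$ of \cite{DK85} gives $\theta\le\be\le|W|$.

\subsection{Finite groups}\label{finite}
Here $\theta\le\be\le|G|$, and the last inequality is strict unless $G$ is cyclic \cite{Schmid91}.

\begin{proposition*}
Let $G$ be finite.
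\begin{enumerate}
\item $\theta(H,V)\le\theta(G,V)$ for each subgroup $H\subseteq G$.
\item $\theta(G,V_1\oplus V_2)=\max\{\theta(G,V_1),\theta(G,V_2)\}$.
\item If $G$ is abelian, then $\theta=\ga$ is the largest order of a character of $G$ occurring in $V_\C$.
\end{enumerate}
\end{proposition*}

\begin{demo}{Proof}
We have $\cM=V_\C$. For $|x|\le1$ the connected set $W(x,\de)$ is covered by the closed balls of radius $\rho(\de)$ about the points of $G.x$. Together with \eqref{onto} this gives
\[
\rho(\de)\le\sup_{|x|\le1}\on{diam}W(x,\de)\le2|G|\rho(\de).
\]
The invariants of $G$ are polynomials in those of $H$. So $W_H(x,\de)\subseteq W_G(x,C\de)$, which proves (1). For the same reason, the projections $V_1\oplus V_2\to V_i$ and the inclusions $V_i\to V_1\oplus V_2$ map each set $W(x,\de)$ into a set $W(x',C\de)$, which proves (2). In (3), $V$ is a sum of lines and planes on which $G$ acts through cyclic groups. On a summand where this group has order $m$ we have $\ga=\be=m$. Now use (2) and $\ga(V)\ge\ga(V_i)$.
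\qed\end{demo}

For instance, the regular representation of $(\Z/2)^k$ has $\theta=2$, while $\be=k+1$ and $|G|=2^k$. By (1) and (2), any subgroup of $\on S_m$ acting on several copies of $\R^m$ has $\theta\le m$, in agreement with \cite[3.8]{Rainer09}.

\subsection{When the upper bound is attained}\label{strict}

\begin{proposition*}
For any compact $G$ we have $\theta=\be$ if and only if $\ga=\be$.
\end{proposition*}

\begin{demo}{Proof}
One direction is clear. For the other we show by induction on $G$ that $\theta<b$ whenever $b\ge\be$ and $b>\ga$. Since $b>1$, we may split off $V^G$ and assume $V^G=0$. By \eqref{degslice}, the slice representations have exponents less than $b$. By \eqref{dslice} there is thus $\theta'<b$ such that $\dd(w,x)\le C\eta^{1/\theta'}$ for $|x|=1$, small $\eta$, and $w\in Z(x,\eta)$.

Now let $|x|\le1$ and $w\in Z(x,\de)$, with $\de$ small. Put $r=\de^{(1-\kappa)/b}$, where $\kappa>0$ is small. If $|x|\ge r$, we rescale by $|x|$. With $\eta=\de/|x|^b\le\de^\kappa$ we get
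\[
\dd(w,x)\le C|x|\eta^{1/\theta'}=C\de^{1/b}\eta^{1/\theta'-1/b}\le C\de^{1/b+\kappa(1/\theta'-1/b)}.
\]
If $|x|\le r$, consider the bounded connected set $Y=r^{-1}\cdot Z(x,\de)$, which contains $\si(x/r)$. On $Y$ the coordinates $w_i$ with $d_i\le\ga$ vary by at most $2\eta$, where $\eta=\de^{1-\ga/b}$. Every other coordinate satisfies on $Z$ a monic equation, of degree $m$ say, whose coefficients are polynomials in these. So on $Y$ it stays within $C\eta^{1/m}$ of the roots of a fixed polynomial of degree $m$. Since $Y$ is connected, $\on{diam}Y\le C\eta^{1/m}$. Lemma \ref{dist}(1) gives $\dd(w,x)\le Cr\eta^{1/(m\be)}$. If $\kappa$ is small enough, the exponent of $\de$ exceeds $1/b$ in both cases.
\qed\end{demo}

\subsection{Pairs of symmetric matrices}
Let $G=\on O(3)$ act by simultaneous conjugation on the space $V$ of pairs $(A,B)$ of real symmetric $3\times3$ matrices. The invariants are generated by the traces of
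\[
A,\quad B,\quad A^2,\quad AB,\quad B^2,\quad A^3,\quad A^2B,\quad AB^2,\quad B^3,\quad A^2B^2;
\]
see \cite{Spencer71}.

\begin{proposition*}
For this representation $\ga=3$, $\be=4$, and $10/3\le\theta<4$. In particular, the optimal exponent is not an integer.
\end{proposition*}

\begin{demo}{Proof}
Suppose that the first nine traces vanish at a pair of complex symmetric matrices. We claim that $\tr A^2B^2=0$. The matrix $A$ is nilpotent, and we may assume $A^2\ne0$. Choose a basis with $Ae_3=e_2$, $Ae_2=e_1$, $Ae_1=0$. The standard bilinear form satisfies $e_1\cdot e_1=e_1\cdot e_2=0$ and $e_2\cdot e_2=e_1\cdot e_3\ne0$. In this basis $B_{31}=\tr A^2B=0$ and $B_{21}+B_{32}=\tr AB=0$. The relation $Be_1\cdot e_2=e_1\cdot Be_2$ gives $B_{21}=B_{32}$. So $B$ is upper triangular, and the claim follows. Thus $\ga\le3$. Taking $B=0$ and $A$ diagonal with the cube roots of unity as entries shows $\ga=3$.

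Next consider the real curve $x(t)=(A,B(t))$, where
\[
A=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\qquad
B(t)=\begin{pmatrix}0&t&b\\t&-1&t\\b&t&0\end{pmatrix},\qquad b=\sqrt{1-2t^2}.
\]
The first eight traces are constant along the curve, and
\[
\tr B^3=-1+6t^2(b-1)=-1+O(t^4),\qquad\tr A^2B^2=2-2t^2.
\]
The equivariant polynomial map $Y=(I-A^2)BA$ vanishes at $x(0)$. So the invariant $P=\tr YY^{\mathsf T}$ vanishes there to second order, while $P(x(t))=2t^2$. Consequently $\dd(\si(x(t)),x(0))\ge ct$ for small $t>0$.

Now dilate by $r=\sqrt t$. The arc $\{\si(rx(u)):0\le u\le t\}$ stays within distance $C(r^3t^4+r^4t^2)=2Ct^5$ of $\si(rx(0))$, and
\[
\dd(\si(rx(t)),rx(0))\ge crt=ct^{3/2}.
\]
Hence $\rho(Ct^5)\ge ct^{3/2}$, that is, $\theta\ge10/3$. It follows that $\be=4$, and proposition \ref{strict} gives $\theta<4$.
\qed\end{demo}

We have not determined whether $\theta=10/3$ in this example, nor whether $\theta>\ga$ can occur for a finite group.

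\end{document}
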